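\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newcommand{\para}{\par\medskip\refstepcounter{Proposition}\noindent\textbf{\theProposition.}\ }
\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}\newcommand{\C}{\mathbf C}
\newcommand{\pj}{\mathbf P}\newcommand{\cO}{\mathcal O}\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\PGL}{PGL}

\title{Thirty-three non-birational Calabi-Yau threefolds\\ with the same derived category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct thirty-three simply connected Calabi-Yau threefolds that are derived equivalent and pairwise non-birational. They come from a threefold of Picard number two whose birational class contains two genus one fibrations, of fiber degrees $23$ and $16$.
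\end{abstract}

\section*{Introduction}

\para\label{main}
Our main result is the following. All Calabi-Yau threefolds in this paper are smooth, complex projective and simply connected.
\medskip

\noindent\textbf{Theorem.} \emph{There exist thirty-three Calabi-Yau threefolds with equivalent derived categories, no two of which are birational. Each has $h^{1,1}=2$, $h^{2,1}=8$ and a genus one fibration over $\pj^2$. Their polarized Hodge structures $H^3(-,\Z)/\mathrm{torsion}$ are isomorphic.}

\para
C\u ald\u araru \cite{Cal} obtained \emph{two} such threefolds, with isomorphic $\Z[1/2]$-Hodge structures, under an assumption. He needed a Calabi-Yau threefold $X$ of Picard number $2$ with a non-isotrivial genus one fibration, whose non-reduced fibers are isolated and whose fiber degree $n$ satisfies $|(\Z/n)^\times/\pm1|\geq3$. His threefolds are among the twists $X^{(k)}$, the relative moduli spaces of degree $k$ line bundles. Ottem and Rennemo \cite{OR} record the existence of $X$ as open. Theorem~\ref{main} has no assumption, and replaces two by thirty-three. The passage from $\Z[1/2]$ to $\Z$ is due to Addington; see \cite[Proposition 2.1]{OR}.

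\para
Many non-birational derived equivalent pairs have been found since \cite{Cal}, for example in \cite{BC,Sch,HT,KRS}. Those of \cite{OR,BCP} are also deformation equivalent. Closest to ours are the fibrations of degree $5$ of Inoue \cite{Ino} and of Knapp, Scheidegger and Schimannek \cite{KSS}. Such a fibration has a single non-trivial twist.

\para
One fibration of degree $n$ gives at most $\varphi(n)/2$ threefolds. We get more by using both ends of the movable cone. We first construct a fibration of degree $23$ whose eleven twists lie in one family. An explicit chain of birational transformations then shows that a very general member of this family has a second fibration, of degree $16$. Twisting again gives forty-four threefolds.

We prove that these form either $33$ or $44$ birational classes, and we have not decided which. Nor do we know whether the number of non-birational Fourier-Mukai partners of a Calabi-Yau threefold is bounded.

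\para
Section~\ref{s1} contains the background. Sections~\ref{s2} and~\ref{s3} construct the two fibrations, and Section~\ref{s4} counts birational classes. Our degeneration is a variant, without section, of the stable Sen limit of Clingher, Donagi and Wijnholt \cite{CDW}. We smooth it by the theorem of Kawamata and Namikawa \cite{KN}, as Lee \cite{Lee} and Hashimoto and Sano \cite{HS} do for other unions of two threefolds. The idea of counting the fibrations in a birational class is from \cite{Cal}.

\section{Preliminaries}\label{s1}

We recall twists, and describe a class of degenerations together with some operations on them.

\para\label{twists}
A \emph{fibration} will mean a genus one fibration $X\to\pj^2$ on a Calabi-Yau threefold of Picard number $2$. An isomorphism of fibrations may cover any element of $\PGL_3$. The relative Picard number is one, so no divisor maps to a point and the map is flat. The \emph{degree} $n$ is the least positive degree of a line bundle on a fiber.

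Let $k$ be prime to $n$. By Bridgeland and Maciocia \cite{BM}, the main component $X^{(k)}$ of the relative moduli space of stable sheaves of rank one and degree $k$ is smooth and projective. It has trivial canonical class, has the Hodge numbers of $X$, and is derived equivalent to $X$. It depends only on $\pm k\bmod n$, and $(X^{(k)})^{(l)}\cong X^{(kl)}$. It is simply connected, since $X$ dominates it by rational maps of the coprime degrees $k^2$ and $(k+n)^2$. Birational Calabi-Yau threefolds are also derived equivalent \cite{Bri}.

\begin{Lemma}[compare {\cite[Section 2]{Cal}}]\label{two}
A birational class contains at most two fibrations up to isomorphism. A fibration has finitely many automorphisms.
\end{Lemma}

\begin{proof}
Birational maps of Calabi-Yau threefolds are isomorphisms in codimension one. Each fibration spans one of the two boundary rays of the pseudo-effective cone. A birational map that matches the rays of two fibrations covers an isomorphism of the bases. It matches the relatively ample classes, so it is an isomorphism. An automorphism of a fibration fixes both rays of the nef cone, one of which is rational. Hence it fixes an ample class.
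\end{proof}

\para
A three-form on $X$, divided by the standard form on $\pj^2$, gives a differential on the fibers. The corresponding Weierstrass invariants $g_2,g_3$ are forms of degrees $12$ and $18$, and they define the minimal Weierstrass model of the Jacobian. Let $G(X)\subset\PGL_3$ consist of the elements covered by an isomorphism of fibrations $X^{(k)}\to X$ for some $k$. This is a finite group, and it preserves $g_2$ and $g_3$ up to scalars.

\begin{Lemma}\label{cartan}
Let $g_2,g_3$ be ternary forms over $\C[[s]]$, preserved up to scalars by an element $\gamma\in\PGL_3(\C((s)))$ of finite order. Suppose $\gamma\notin\PGL_3(\C[[s]])$. Then there are coordinates with weights $w_0\geq w_1\geq0>w_2$, of sum zero, in which all monomials of $g_2|_{s=0}$ and $g_3|_{s=0}$ have weight $\geq0$.
\end{Lemma}

\begin{proof}
After extracting a root of $s$, lift $\gamma$ to $\mathrm{SL}_3$. The scalars are then roots of unity. Write $\gamma=P\operatorname{diag}(s^{w_i})Q$ with $P,Q\in\mathrm{SL}_3(\C[[s]])$. Replacing $\gamma$ by $\gamma^{-1}$ if necessary, we may assume that the middle weight is $\geq0$. The forms $g_i\circ P\circ\operatorname{diag}(s^{w_i})$ have no pole, so $(g_i\circ P)|_{s=0}$ has no monomial of negative weight.
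\end{proof}

\para\label{bundles}
Let $S$ be a K3 surface and $H$ an ample class with $H^2=2$. It defines a double cover $\pi:S\to\pj^2$ branched along a smooth sextic. The covering involution acts by $\sigma A=(A\cdot H)H-A$. For $A\in\Pic S$ put $Y(H,A)=\pj(\pi_*A)$, which depends only on $A$ modulo $H$. It contains $S$ as an anticanonical divisor with normal bundle
\[ \nu(H,A)=6H+A-\sigma A. \]
The tautological class $\xi$ restricts to $A$, and $H^i(Y,\xi)=H^i(S,A)$. Conversely, suppose a $\pj^1$-bundle over an open subset of $\pj^2$ contains $S$ as a bisection and has a class of fiber degree one restricting to $A$. Then it is $Y(H,A)$ over that subset.

\para\label{pres}
A \emph{presentation} consists of two such pairs $(H^0,A^0)$ and $(H^1,A^1)$, called its sides, and smooth rational curves $C_q\subset S$ with
\begin{equation}\label{dss}
\textstyle\sum C_q=\nu(H^0,A^0)+\nu(H^1,A^1).
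\end{equation}
Distribute the curves between the sides and order them. Let $V_j$ be the successive blow-up of $Y(H^j,A^j)$ along the curves on side $j$. We write $E_q$ for the exceptional divisors and $S$ for the strict transform of $S$. The union $X_0=V_0\cup_SV_1$ is a \emph{realization} of the presentation. It has trivial dualizing sheaf and $H^1(\cO)=H^2(\cO)=0$. The group $\Pic X_0=H^2(X_0,\Z)$ consists of the pairs of line bundles that agree on $S$.

A \emph{smoothing} is a proper flat deformation $\cX$ of $X_0$ over a disc, or a smooth curve, with smooth total space. Condition \eqref{dss} is $d$-semistability, so a projective $X_0$ has a smoothing \cite[Theorem 4.2]{KN}. For any smoothing, $H^2(X_0,\Z)\to H^2(X_t,\Z)$ is onto with kernel of rank one. This follows from the Leray spectral sequence of the retraction $X_t\to X_0$, as in \cite[Section 3.1]{HS}.

We use two operations on a side $(H,A)$.
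\begin{itemize}
\item[--] \emph{Reflecting} $C_q$ replaces $A$ by $A-C_q$ and $C_q$ by $\sigma C_q$.
\item[--] If $A$ is ample, $A^2=2$ and $A\cdot H=4$, \emph{switching} replaces $(H,A)$ by $(A,H)$.
\end{itemize}

\begin{Lemma}\label{moves}
Let $X_0$ and $X_0'$ realize presentations related by these operations, and let $\cX$ be a smoothing of $X_0$. Then $X_0'$ has a smoothing $\cX'$, possibly not projective, which is bimeromorphic to $\cX$ and such that $X_t'$ is obtained from $X_t$ by flops for small $t\neq0$.
\end{Lemma}

\begin{proof}
The last exceptional divisor on a side is a $\pj^1$-bundle whose normal bundle in $\cX$ is $\cO(-1)^2$ on the rulings. The standard flop moves the corresponding curve to the other side and does not change $X_t$.

Reordering the curves on side $j$ changes $V_j$ only over finitely many points of $\pj^2$. So does reflecting $C_q$ when it is the only curve on that side, since this is the elementary transformation of $Y(H,A)$ along $C_q$. In both cases $-K=S$ is finite over $\pj^2$, hence relatively nef and big. The old and new $V_j$ are therefore crepant resolutions of the same relative anticanonical model. They are joined by flops over it \cite[Theorems 6.15, 6.38]{KM}, and the flopped curves are disjoint from $S$. A threefold flop extends to any small deformation of a neighborhood of the flopped curve \cite[Theorem 11.10]{KM92}.

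For a switch, $\pi_*A$ has $c_1=c_2=1$. It is stable because $A\cdot(A-H)<0$ gives $h^0(A-H)=0$. Hence it is $T_{\pj^2}(-1)$, the only stable rank two bundle with these Chern classes, and $Y(H,A)$ is the flag threefold. Its second projection restricts to $|A|$ on $S$, so it is also $Y(A,H)$.
\end{proof}

\section{A fibration of degree 23}\label{s2}

In this section we construct a family of fibrations that is preserved by twisting.

\para
Let $M$ be the free abelian group on $u_0,\dots,u_{11}$. Define $u_q$ for all $q\in(\Z/23)^\times$ by $u_{-q}=-u_q$. Put $(u_q,u_q)=4$ for all $q$, and
\[ (u_q,u_{2q})=-1,\qquad (u_q,u_{4q})=1\qquad(q\neq0). \]
The products not determined by these rules are zero. Thus the off-diagonal entries are
\[\begin{array}{rl}
-1:&(1,2),(2,4),(2,11),(3,5),(3,6),(3,11),(4,7),(4,8),(5,10),(6,10),(9,10);\\
+1:&(1,4),(1,6),(1,11),(2,8),(3,10),(5,7),(5,9),(6,11),(7,8),(7,9),(8,9).
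\end{array}\]
On the vectors $u_{2^j}$ the form is circulant, with eigenvalues $c^2-c+2$ for $c=2\cos(2\pi j/11)$. These all exceed $1.85$. The polynomial $c^5+c^4-4c^3-3c^2+3c+1$ takes the value $23$ at the roots of $c^2-c+2$, so $\det M=16\cdot23^4$. Set
\[ a=\sum_{q=0}^{11}\frac q{23}\,u_q,\qquad b=\sum_{q=0}^{11}\frac{23-2q}{46}\,u_q,\qquad L=M+\Z a+\Z b. \]
Then $|a|^2=|b|^2=4$, $(a,b)=2$, and for $q=0,\dots,11$
\[ (a,u_q)=0,1,0,0,0,1,1,2,2,2,1,2,\qquad (b,u_q)=2,2,1,1,1,1,1,1,1,1,0,0. \]
So $L$ is even, $L/M\cong\Z/46$, and $\det L=4\cdot23^2$.

For $m\in(\Z/23)^\times$ let $\tau_m$ be the isometry that fixes $u_0$ and sends $u_q$ to $u_{mq}$. Modulo $M$ it fixes $a+b$ and sends $a$ to $m^{-1}a$, so it preserves $L$. The reflection in $u_0$ also preserves $L$. We write $u_I=\sum_{q\in I}u_q$.

\begin{Lemma}\label{short}
The lattice $L$ has minimum $4$. Its vectors of norm $4$ are the $\pm u_q$ and the images under the $\tau_m$ of the following:
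\begin{itemize}
\item[--] the eleven vectors $a-u_I$ with $I=\{6,9,10\}$, or with $I\setminus\{11\}$ one of $\emptyset,\{7\},\{8\},\{9\},\{9,10\}$;
\item[--] the six vectors $b-u_I$ with $I\setminus\{0\}$ one of $\emptyset,\{1\},\{1,2\}$.
\end{itemize}
\end{Lemma}

\begin{proof}
We have $|\sum x_qu_q|^2\geq4x_0^2+1.85\sum_{q>0}x_q^2$. This settles the cosets $M$ and $a+b+M$. The other cosets are images of $a+M$ and $b+M$.

In $a+M$ the inequality leaves $a+u_1$, $a+u_1-u_{11}$ and $a+u_2$, all of norm $\geq8$, and the vectors $a-u_I$ with $0\notin I$ and $\sum_I(23-2q)\leq27$. The latter have norm $4+2e(I)$, where
\[ e(I)=\sum_{q\in I}\bigl(2-(a,u_q)\bigr)+\sum_{\{q,r\}\subset I}(u_q,u_r). \]
At most one of $1,2,3,4$ lies in $I$, and the bound on $I$ shows that it contributes at least $1$ to $e(I)$. Now let $I\subset\{5,\dots,11\}$, and let $p$ be the number of pairs in $I$ with product $+1$. Then $e(I)=p+|I\cap\{5,6\}|$ if $10\notin I$, and $e(I)=p+1-|I\cap\{9\}|$ if $10\in I$. So $e\geq0$ always, with equality in the listed cases.

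In $b+M$ the inequality leaves the vectors $b-u_I$ with $\sum_Iq\leq9$. In the analogous formula $0$ and $1$ have weight zero and the other indices have weight one. The only negative pairs that can occur are $(1,2),(2,4),(3,5),(3,6)$, while $(1,4)$ is positive. This gives the second list.
\end{proof}

\para\label{models}
Let $N=\Z H\oplus L(-1)$ with $H^2=2$. It has rank $13$ and discriminant $8\cdot23^2$, so its discriminant group has at most three generators. By \cite[Theorem 1.14.4, Corollary 1.13.5]{Nik}, it has a unique primitive embedding in the K3 lattice, and its complement contains a hyperbolic plane. Hence the $N$-polarized K3 surfaces form an irreducible family of dimension $7$.

Suppose $\Pic S=N$. Then $H$ is ample by Lemma~\ref{short}. All curves have even degree, so the $(-2)$-classes $C_q=H+u_q$ are smooth curves, mapping isomorphically to twelve distinct conics. These properties persist outside a proper closed analytic subset of the family. Whenever they hold, the sides $(H,b)$, $(H,a)$ and the curves $C_q$ form a presentation. A \emph{model} is its realization with $C_0,\dots,C_{11}$ all on side $0$, in this order. A model maps to $\pj^2$ with one-dimensional fibers.

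Since $22b-\sum(11-q)u_q=a$, a model has a line bundle $\cL$ which, modulo $H$, is $22\xi_0-\sum(11-q)E_q$ on $V_0$ and $\xi_1$ on $V_1$. For rational $c$ let $\cL_c$ be obtained by adding $cS$ on $V_0$ and $-cS$ on $V_1$. \emph{If $0<c<\frac12$, then $\cL_c$ is ample over $\pj^2$.} This is clear on $V_1$. On $V_0$ we have $\cL_c\equiv S_0+\dots+S_{10}+cS_{11}$ modulo $H$, where $S_q$ is the pull-back of the strict transform of $S$ after blowing up $C_q$. Each $S_q$ is relatively nef. The class $S_0$ is positive on the vertical curves of the first blow-up, and $S_q$ is positive on the curves contracted by the blow-up of $C_q$. This proves the claim.

\begin{Proposition}\label{smooth}
The smooth small deformations of models are non-isotrivial fibrations of degree $23$, with $h^{2,1}=8$ and at most finitely many non-reduced fibers. They lie in a single component $\cM$ of the moduli stack of fibrations.
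\end{Proposition}

\begin{proof}
A model $X_0$ is projective, so it has a smoothing. Line bundles and the three sections of $H$ extend to every small deformation, as $H^2(\cO)=H^1(H)=0$.

The groups $\pi_1(V_j\setminus S)$ are normally generated by a meridian of $S$. This meridian bounds in a ruling of $E_{11}$, so $X_t$ is simply connected. The rank of $\Pic X_0$ is $14+2-13=3$, so $b_2(X_t)=2$. The Euler number is $30+6-48=-12$, so $h^{2,1}=8$. A line bundle with fiber degrees $d_0,d_1$ on $V_0,V_1$ satisfies $d_0b-d_1a\in M$, and hence $23\mid d_0+d_1$. Together with $\cL$ this shows that the degree is $23$.

Away from the singular points of the union of the sextic and the conics, the fibers of $X_0$ have type $III$ over the sextic, $I_3$ over the conics, and $I_2$ elsewhere. So $X_0$, and therefore $X_t$, has only finitely many non-reduced fibers. The node of an $I_3$ fiber that is not on $S$ persists over a divisor transverse to $t=0$. Thus $X_t$ has nodal fibers and is not isotrivial.

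A locally trivial first order deformation of $X_0$ is determined by the induced deformation of $S$, because $H^1(T_{V_j}(-S))=H^1(\Omega^2_{V_j})=0$ and $H^1(\cO_S)=0$. It preserves $N$, since line bundles on $V_j$ extend. As $\mathcal T^1_{X_0}\cong\cO_S$, the Kuranishi space has tangent space of dimension at most $7+1$. By openness of versality it has dimension at least $h^{2,1}=8$, so it is smooth. Hence all smooth small deformations of $X_0$ lie in one component. By versality again, this component is locally constant in the connected family of models.
\end{proof}

In particular the hypotheses of \cite{Cal} can be satisfied. The proof also shows that $X_0$ is a smooth point of a Hilbert scheme of $\pj^2\times\pj^r$, for a sufficiently ample embedding. So there are algebraic smoothings $\cX\to\pj^2\times T$, with $T$ a curve.

\begin{Proposition}\label{key}
Let $\cX$ be an algebraic smoothing of a model, and let $k$ be prime to $23$. Then $X_t^{(k)}\in\cM$ for small $t\neq0$.
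\end{Proposition}

\begin{proof}
We show that the $X_t^{(k)}$ degenerate to a model. We may assume that $k$ is positive and odd, and we shrink $T$ freely. Let $\Delta$ be the union of the conics. Let $\Sigma\subset\pj^2\times0$ be the finite singular set used above, and put $U=\pj^2\setminus\Sigma$. Polarize by $\cL_c$ with $c$ close to $\frac12$. Let $\cY$ be the main component of the relative moduli space of rank one, degree $k$ sheaves over $(\pj^2\times T)\setminus\Sigma$. Let $\cL'$ be relatively ample on it.

\emph{Step 1: local structure.} On a fiber over $U$, let $w_i$ be the $\cL_c$-degrees of the components, divided by $23$. The weight of the component in $V_1$ is close to $0$. Over the $q$-th conic the other two weights are close to $(23\pm2q)/46$. So the $kw_i$ are not integers, and their fractional parts add up to $1$.

\'Etale locally on the base, choose a line bundle $P$ of multidegree $(\lfloor kw_i\rfloor)$. For a point $p$ of the fiber, the torsion-free quotient of $I_p^\vee\otimes P$ on a proper subcurve has $\chi\geq1+\sum\lfloor kw_i\rfloor>\sum kw_i$, where the sums run over that subcurve. So $I_p^\vee\otimes P$ is stable. One recovers $p$, also in families, from the cokernel of the unique section of $I_p^\vee$. Therefore $p\mapsto I_p^\vee\otimes P$ is a local isomorphism $\cX\cong\cY$ over the base.

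It follows that over $U$ the central fiber of $\cY$ is a normal crossing union $W_0\cup W_1$. Here $W_1$ is a $\pj^1$-bundle. The conic bundle $W_0$ has line pairs over $\Delta$, and its general point is a line bundle of bidegree $(k,0)$.

\emph{Step 2: the central fiber over $U$.} Off $\Delta$, a line bundle of bidegree $(k,0)$ is a gluing of $k\xi_0$ to $\cO_{V_1}$ along a fiber of $\pi$, up to scalars. Such gluings are the points of $Y(H,kb)\setminus S$. So $W_0\cong Y(H,kb)$ over $U\setminus\Delta$. This identifies the double locus with $S$ over $U$.

Over the $q$-th conic one line meets $C_q$ and the other meets $\sigma C_q$. Contract the line whose $\cL'$-degree $m_q$ is smaller, choosing either in case of a tie. Say it meets $H+u_q'$, where $u_q'=\pm u_q$. The Brauer group of $U$ is trivial, so by \ref{bundles} the result is $Y(H,b')$ with $b'\in kb+M$. Likewise $W_1=Y(H,a')$, where $a'+b'=\frac12\sum u'_q$ by \eqref{dss}. Let $d_j>0$ be the fiber degree of $\cL'$ on $W_j$. Restriction to $S$ gives $d_0b'-\sum m_qu_q'=d_1a'$, that is,
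\begin{equation}\label{coef}
b'=\sum\frac{m_q+d_1/2}{d_0+d_1}\,u_q'.
\end{equation}
These coefficients lie in $(0,\frac12]$, and $b'\equiv\tau_{1/k}b\bmod M$. So $b'=\tau b$, where $\tau$ is $\tau_{1/k}$ or its composite with the reflection in $u_0$. After renumbering, $u_q'=\tau u_q$ and $a'=\tau a$.

Hence $W_0\cup W_1$ agrees over $U$ with the model $\tilde X_0=\tilde V_0\cup\tilde V_1$ obtained by composing the marking of $S$ with $\tau$. By \eqref{coef}, $\cL'$ corresponds, modulo $H$, to a positive multiple of some $\cL_{c'}$ on $\tilde X_0$. Since $d_1>0$ and $m_{11}>0$, we have $0<c'<\frac12$.

\emph{Step 3: extension over $\Sigma$.} The fibers of $V_1$ give sections of $\cX$ \'etale locally near $\Sigma$. These make $\cX$ and $\cY$ birational. Both are relatively minimal, so they are isomorphic in codimension one. The section algebra of $\cL'$ is thus locally that of a relatively big divisor on $\cX$, and it is finitely generated \cite{BCHM}. Replace $\cY$ by its relative Proj over $\pj^2\times T$.

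Near $\Sigma$ the pair $(\cY,Y_0)$ is \'etale locally a small crepant modification of $(\cX,X_0)$, which has no log canonical center over $\Sigma$. So it is dlt. Hence $Y_0$ is Cohen-Macaulay and its two components $W_j$ are normal \cite[Theorem 5.22, Corollary 5.52]{KM}.

By adjunction, the three-form on $\tilde V_j$ with a simple pole along $S$ has no divisor of zeros on $W_j$. A divisor of $W_j$ over $\Sigma$ would have as its center on $\tilde V_j$ a point, or a curve not contained in $S$. The form would vanish on it, so there is no such divisor. Thus $W_j$ and $\tilde V_j$ are isomorphic in codimension one. As $\cL'$ is relatively ample on both, they are isomorphic. The resulting finite map $\tilde X_0\to Y_0$ is an isomorphism outside codimension two. Since $Y_0$ is Cohen-Macaulay, it is an isomorphism.
\end{proof}

\para\label{generic}
The stack $\cM$ is smooth and connected of dimension $8$, and is defined over $\overline\Q$. Call $X\in\cM$ \emph{generic} if it cannot be defined over a field of transcendence degree less than $8$. Any two generic members are conjugate under an automorphism of $\C$.

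From now on fix a model with $\Pic S=N$, and an algebraic smoothing $\cX$ of it that has a generic fiber. All but countably many $X_t$ are then generic. Twisting is algebraic and invertible, so by Proposition~\ref{key} the twists of a generic $X$ are generic. In particular there is an automorphism $\rho$ of $\C$ with
\[ X^\rho\cong X^{(2)}\quad\text{as fibrations.} \]

\section{A fibration of degree 16}\label{s3}

We now change the presentation until a second fibration becomes visible.

\para\label{chain}
Put $x=2a-u_9-u_{10}-u_{11}$ and $y=2b-u_0-u_1-u_2$. Define
\begin{gather*}
H_1=2H+a-u_{10},\quad H_2=2H+x,\quad H_3=2H+b-u_2,\quad H_4=2H+y,\\
R=2H+2x-u_6-u_7-u_8+u_9,\\
F=3H+f,\qquad f=3y-x-a+u_2-u_3+u_8.
\end{gather*}
Each $H_i$ has the form $2H+v$ with $|v|^2=6$, and any such class is ample. Indeed, suppose a $(-2)$-curve $dH+v'$ has $(v,v')\geq4d$. Cauchy-Schwarz gives $d=1$. Then $0<|v-v'|^2\leq2$, contrary to Lemma~\ref{short}.

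Start from the presentation in \ref{models} and apply the rows below in order. Each row reflects the listed curves on a side $(P,A)$. We switch that side after rows 1, 2, 4 and 5. Curves keep their indices throughout.
\[\begin{array}{c|c|c|c|c}
\text{side}&(P,A)&\text{curves reflected}&\text{their $P$-degrees}&\text{new $A$ modulo $P$}\\\hline
1&(H,a)&10&2&H_1\\
1&(H_1,H)&9,10,11&1,1,2&H_2\\
1&(H_2,H_1)&6,7,8,9&2,1,1,1&R\\
0&(H,b)&2&2&H_3\\
0&(H_3,H)&0,1,2&2,1,1&H_4\\
0&(H_4,H_3)&0,1,3,8,10&4,1,2,1,1&F
\end{array}\]
The switches are allowed, since $H\cdot H_1=H_1\cdot H_2=H\cdot H_3=H_3\cdot H_4=4$. We arrive at the sides $(H_4,F)$ and $(H_2,R)$, with the curves
\[\begin{array}{lll}
C_0'=5H+3y-u_1+u_2,&C_4'=H+u_4,&C_8'=H+y-x+u_8,\\
C_1'=H+b-u_0,&C_5'=H+u_5,&C_9'=H+a-u_{11},\\
C_2'=H+b,&C_6'=3H+2x-u_6,&C_{10}'=H+y-a,\\
C_3'=3H+2y-u_3,&C_7'=H+x-u_7,&C_{11}'=3H+2a-2u_{10}-u_{11}.
\end{array}\]
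For $q=0,\dots,11$ one finds
\begin{equation}\label{fu}
(f,u_q)=0,0,1,2,4,4,1,2,3,4,-1,-2.
\end{equation}
We have $F^2=F\cdot R=0$, $R^2=-2$, $F\cdot H_4=R\cdot H_2=3$ and $F\cdot H_2=5$. Also
\[ F\cdot C_q'=2,1,1,2,2,2,5,1,1,0,1,6. \]

\begin{Lemma}\label{pencil}
The system $|F|$ is an elliptic pencil. Its fiber components generate the lattice $\Z F+\Z R+\Z C_9'$, and $R$ is one of them.
\end{Lemma}

\begin{proof}
If $F$ were not nef, reflection in a $(-2)$-curve would give an isotropic class $F'$ with $H_4\cdot F'=1$ or $2$. Then $H_4-2F'$ or $H_4-F'$ would be a $(-2)$-class orthogonal to $H_4$, which is impossible. Since $F$ is primitive, $|F|$ is an elliptic pencil.

We have $H\cdot F=6$, so a reducible fiber has components of $H$-degrees $(2,4)$ or $(2,2,2)$. The components of degree two are the classes $H+v$ with $|v|^2=4$ and $(f,v)=6$. By \eqref{fu}, no $\pm u_q$ qualifies. We evaluate $f$ on the images under $\tau_m$ of the two lists in Lemma~\ref{short}. Replacing $m$ by $-m$ only changes the sign.
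\[\begin{array}{c|rrrrrrrrrrr}
m&1&2&3&4&5&6&7&8&9&10&11\\\hline
(f,\tau_ma)&4&-3&1&2&4&-2&1&-3&3&-2&-1\\
\max|(f,\tau_m(a-u_I))|&6&3&5&3&5&5&6&5&4&4&5\\
(f,\tau_mb)&5&2&2&4&1&0&0&1&3&-1&-1\\
\max|(f,\tau_m(b-u_I))|&5&3&2&4&3&3&2&2&3&2&1
\end{array}\]
The value $6$ is reached only for $m=1$, $I=\{11\}$ and for $m=7$, $I=\{6,9,10\}$. These two classes are $C_9'$ and $F-R$. So there are exactly two reducible fibers, each with two components.
\end{proof}

\para\label{three}
Realize the new presentation as $X_0'=V_0\cup V_1$, with the curves $1,2,5,6,11$ on side $1$ and the others on side $0$. From now on $V_j$, $\xi_j$ and $E_q$ refer to $X'_0$. Let $\cX'$ be the smoothing given by Lemma~\ref{moves}.

Using $\sum u_q=2a+2b$ and $\sum qu_q=23a$, one checks
\[ C_1'+C_2'+C_5'+C_6'+C_{11}'=3H_2+3R-F. \]
So the normal bundle of $S$ is $F-R$ in $V_1$ and $R-F$ in $V_0$. The following pairs agree on $S$, the last by direct substitution:
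\begin{align*}
D&=(\xi_0;\ \xi_1+S),\qquad D'=(\xi_0+S;\ \xi_1),\\
D''&=(9H_4+2\xi_0-E_0-2E_3+2E_7-4E_8+E_9-3E_{10};\\
&\qquad 6H_2+2\xi_1+E_1+E_2-2E_6-E_{11}).
\end{align*}
The group $\Pic X_0'$ has rank $3$, since flops preserve $b_2$. The coefficients of $E_5,E_4,E_9$ in these three classes form a unimodular matrix, so the classes are a basis. Their degrees on $F$ are $0$, $0$ and $30+1+1-10-6=16$. Thus
\begin{equation}\label{sixteen}
\{P\cdot F:\ P\in\Pic X_0'\}=16\Z.
\end{equation}

\begin{Proposition}\label{second}
A generic $X\in\cM$ is birational to a fibration $Z$ of degree $16$.
\end{Proposition}

\begin{proof}
The sequence $0\to\cO_{V_1}(\xi_1)\to\cO(D)\to\cO_{V_0}(\xi_0)\to0$, with \ref{bundles} and Lemma~\ref{pencil}, gives $h^0(D)=3$ and $h^1(D)=0$. So $D$ extends to $\cX'$ with three sections $z_0,z_1,z_2$. We choose them so that $z_0,z_1$ cut out the pencil on $S$ and $z_2$ vanishes on $V_0$.

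Near a general curve $F\subset S$ these sections have no common zero, and $z_2$ is a local equation of $V_0$. So near $F$ they define a smooth map $V_1\to\pj^2$ with genus one fibers, under which $S$ is the preimage of the line $\ell=\{z_2=0\}$. The nearby fibers off $S$ deform to genus one curves $F_t$ that fill an open subset of $X_t'$.

A section of $m\xi_0$ vanishing on $S$ to order exactly $j>0$ would give a non-zero section of $mF-j(2F+3H_4)$. This class has negative degree on $F$, so there is no such section. Hence $H^0(X_0',mD)$ injects into $H^0(V_1,mD)$. Filtering by the order of vanishing along $S$ gives
\[ h^0(V_1,mD)\leq\sum_{j\geq0}h^0\bigl(S,(m-j)F+jR\bigr)=\binom{m+2}2. \]
So the section ring of $D$ is $\C[z_0,z_1,z_2]$ on $V_1$. By semicontinuity the same holds on a very general $X_t'$.

Regard $D$ as a divisor on the projective threefold $X_t$, and run the $D$-minimal model program. Since $D$ has Iitaka dimension $2$, the Picard number cannot drop to $1$. So the program consists of flops and ends with a smooth $Z$. By log abundance for threefolds \cite{KMM}, $D$ defines a fibration $Z\to\pj^2$. A general $F_t$ misses all the flopped curves and is a fiber. By \ref{pres} and \eqref{sixteen}, the degree is $16$.
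\end{proof}

\section{A proof of non-birationality}\label{s4}

We first show that distinct twists are not isomorphic as fibrations. Automorphisms of the base must be taken into account here. Then we count.

\para
An isomorphism between twists that exists for one generic $X$ exists for all but countably many $X_t$. It therefore exists for the geometric generic fiber of $\cX\to T$. So we may take these isomorphisms, and the elements of $G(X_t)$ and $G(Z_t)$, to be meromorphic in a root $s$ of $t$. A finite subgroup of $\PGL_3(\C[[s]])$ maps injectively to $\PGL_3(\C)$.

\begin{Proposition}\label{n23}
For generic $X$, the fibrations $X^{(k)}$ and $X$ are isomorphic only if $k\equiv\pm1\bmod23$.
\end{Proposition}

\begin{proof}
On the model, $g_2$ vanishes along the sextic, and off the sextic it vanishes at finitely many points at most. So it is the square of the equation of the sextic. A smooth sextic is GIT stable. By Lemma~\ref{cartan}, $G(X)$ therefore embeds in its projective automorphism group.

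That group has no element of order $11$. By Riemann-Hurwitz such an element would have four fixed points on the curve, so it would preserve every line through some point. It would then act freely on the five or six other points in which a general such line meets the sextic, which is impossible.

Let $X^{(k)}\to X$ cover an element of order $m$. Then $X^{(k^m)}\cong X$ over $\pj^2$. The generic fiber is a torsor of order $23$ under an elliptic curve whose automorphisms are $\pm1$. Hence $k^m\equiv\pm1$. Since $11\nmid m$, we get $k\equiv\pm1$.
\end{proof}

\begin{Lemma}\label{nik}
The surface $S$ has no symplectic involution.
\end{Lemma}

\begin{proof}
The anti-invariant lattice of such an involution is a primitive $E_8(-2)\subset N$ \cite[Section 5]{Mor}. Let $K$ be its complement, of rank $5$, and let $2^g$ be the index of $K\oplus E_8(-2)$ in $N$. The glue group $(\Z/2)^g$ embeds in both discriminant groups, so $g\leq5$. Comparing discriminants, the $2$-part of $K^\vee/K$ has order $2^{2g-5}$. This is at least $2^g$, so $g=5$ and the $2$-part is the glue group. The discriminant bilinear form of $E_8(-2)$ is alternating. We would obtain a non-degenerate alternating form on $(\Z/2)^5$, which is impossible.
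\end{proof}

\begin{Proposition}\label{n16}
For generic $X$, the fibrations $Z^{(k)}$ and $Z$ are isomorphic only if $k\equiv\pm1\bmod16$.
\end{Proposition}

\begin{proof}
Let $Z_t^{(k)}\to Z_t$ be an isomorphism covering $\gamma$. Raising $k$ and $\gamma$ to an odd power, we may assume that the order of $\gamma$ is a power of $2$.

\emph{Step 1: $\gamma$ has a limit.} The forms $g_2,g_3$ of $Z_t$ in the coordinates $z_i$ can be computed on the curves $F_t$, so they are holomorphic at $t=0$. The limiting three-form on $V_1$ has a simple pole along $S$, whose residue is the two-form of $S$. Hence
\[ g_2|_{t=0}=z_2^4\,p_2,\qquad g_3|_{t=0}=z_2^6\,p_3, \]
where $p_2,p_3$ have degrees $8,12$ and restrict on $\ell$ to the Weierstrass coefficients of $S$. As $S$ is a K3 surface, these restrictions do not vanish to orders $\geq(4,6)$ at any point.

Suppose there are weights as in Lemma~\ref{cartan}. After a change of coordinates preserving the weight filtration, $z_2$ is one of the coordinates. Let $w'\geq w''$ be the weights of the other two. Every monomial of $p_2$ has weight at least $4(w'+w'')$, and every monomial of $p_3$ has weight at least $6(w'+w'')$. If $w'>w''$, this gives a zero of orders $\geq(4,6)$ on $\ell$. If $w'=w''$, then $z_2$ has negative weight and $p_2,p_3$ do not involve $z_2$. The map $V_1\dashrightarrow\pj^2$ has irreducible general fiber, by the computation of the section ring, and $E_1$ is a rational section. So the rational threefold $V_1$ would be birational to $S\times\pj^1$. Both cases are impossible.

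Thus $G(Z_t)\subset\PGL_3(\C[[s]])$. The Galois group of $s\mapsto t$ permutes $G(Z_t)$ and does not change values at $s=0$. So it acts trivially, and $\gamma$ is holomorphic in $t$.

\emph{Step 2: $\gamma(0)$ fixes $\ell$ pointwise.} The line $\ell$ is the only one along which the limiting forms vanish to orders $\geq(4,6)$, so it is preserved. If the action on $\ell$ were non-trivial, some power of $\gamma(0)$ would induce an involution of $\ell$. This involution lifts to $S$, preserving a section.

The transcendental lattice of $S$ has odd rank, so automorphisms of $S$ multiply the two-form by $\pm1$. In particular the generic fiber of $S\to\ell$ has only the automorphisms $\pm1$ as an elliptic curve. Composing the lift with negation if necessary, we make it symplectic. Its square is then the identity. This contradicts Lemma~\ref{nik}.

\emph{Step 3: a line bundle of degree $\pm k-1$.} Let $B$ be the blow-up of $\pj^2\times(\text{disc})$ along $z_2=t=0$. Its central fiber is the union of a ruled surface $B_0$ and a plane $B_1$, meeting along $\ell$. The map $\gamma$ lifts to $B$ and fixes $\ell$ pointwise.

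Near a general $F\subset S$, the functions $z_2$ and $t/z_2$ are local equations of $V_0$ and $V_1$. So a neighborhood of $F$ in $\cX'$ is a smooth family of genus one curves over an open subset of $B$. The general fiber of $V_j\dashrightarrow B_j$ is irreducible. We saw this for $j=1$. For $j=0$ it holds because, on a general member of $|\xi_0|$, the function $z_2/(tz_0)$ has polar divisor exactly $F$.

Let $\mu$ be the composite $Z_t\dashrightarrow Z_t^{(k)}\cong Z_t$, where the first map is $p\mapsto\cO(kp)$. It defines a meromorphic self-map, covering $\gamma$, of the base change of $\cX'$ by $s\mapsto t$. On the fibers it is an isogeny followed by a translation. A meromorphic section of a smooth family of genus one curves over a manifold is holomorphic. By passing to a cover, the same is true over a cyclic quotient singularity, and these are the only singularities of the base change of $B$. So $\mu$ is holomorphic near $F$. It restricts to a rational self-map of each $V_j$ covering $\gamma$, and it acts on $\Pic^0F$ by $\epsilon k$ with $\epsilon=\pm1$.

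The divisors $E_7\subset V_0$ and $E_1\subset V_1$ are rational sections, and so are their images under $\mu$. Hence the line bundles
\[ \epsilon kE_7-\mu(E_7)\ \text{ on }V_0,\qquad \epsilon kE_1-\mu(E_1)\ \text{ on }V_1 \]
have the same restriction to a general $F$, of degree $\epsilon k-1$. By Lemma~\ref{pencil}, their restrictions to $S$ differ by an integral combination of $F$, $R$ and $C_9'$. Correcting by multiples of $\xi_0$, $\xi_1$ and $E_9$ gives a line bundle on $X_0'$ of degree $\epsilon k-1$ on $F$. By \eqref{sixteen}, $\epsilon k\equiv1\bmod16$.
\end{proof}

\begin{Theorem}\label{count}
Let $X\in\cM$ be generic. For $j\in\Z/11$ let $Z_j$ be the fibration of degree $16$ birational to $X_j=X^{(2^j)}$. The forty-four threefolds $Z_j^{(k)}$, with $k=1,3,5,7$, form either $33$ or $44$ birational classes.
\end{Theorem}

\begin{proof}
The $Z_j$ exist by \ref{generic} and Proposition~\ref{second}. They are unique by Lemma~\ref{two}. Conjugation by $\rho$ sends $X_j$ to $X_{j+1}$ and $Z_j^{(k)}$ to $Z_{j+1}^{(k)}$, and it preserves isomorphism and birationality.

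The fibrations $X_j$ are pairwise non-isomorphic by Proposition~\ref{n23}. Suppose $X_j$ is birational to $X_{j+i}$ with $i\neq0$. Applying $\rho^i$ puts $X_j$, $X_{j+i}$ and $X_{j+2i}$ in one birational class, contrary to Lemma~\ref{two}. So the $X_j$ give eleven classes.

Next we show that the fibrations $Z_j^{(k)}$ are pairwise non-isomorphic. After twisting and conjugating, an isomorphism between two of them becomes $Z_0\cong Z_i^{(m)}$. Iterating gives $Z_0\cong Z_{4i}^{(m^4)}\cong Z_{4i}$, so $i=0$. Then $m\equiv\pm1$ by Proposition~\ref{n16}.

The birational class of $Z_j$ already contains the two fibrations $X_j$ and $Z_j$. So it contains no other member of our list. The remaining thirty-three members form three $\rho$-orbits of size eleven, indexed by $k=3,5,7$. As with the $X_j$, no two members of one orbit are birational. If members of two different orbits are birational, then $\rho$ pairs off those two orbits completely. By Lemma~\ref{two} the third orbit then meets none of these classes. So the three orbits give either $22$ or $33$ further classes.
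\end{proof}

\para
All the $Z_j^{(k)}$ are derived equivalent to $X$ and have its Hodge numbers, by \ref{twists}. A derived equivalence of smooth projective threefolds with $b_1=0$ induces an isomorphism of the polarized Hodge structures $H^3(-,\Z)/\mathrm{torsion}$ \cite[Proposition 2.1]{OR}. Theorem~\ref{main} therefore follows from Theorem~\ref{count}.

\begin{thebibliography}{99}\small
\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. 23 (2010).
\bibitem{BC} L. Borisov, A. C\u ald\u araru, The Pfaffian-Grassmannian derived equivalence, J. Algebraic Geom. 18 (2009).
\bibitem{BCP} L. Borisov, A. C\u ald\u araru, A. Perry, Intersections of two Grassmannians in $\pj^9$, arXiv:1707.00534.
\bibitem{Bri} T. Bridgeland, Flops and derived categories, Invent. Math. 147 (2002).
\bibitem{BM} T. Bridgeland, A. Maciocia, Fourier-Mukai transforms for K3 and elliptic fibrations, arXiv:math/9908022.
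\bibitem{Cal} A. C\u ald\u araru, Non-birational Calabi-Yau threefolds that are derived equivalent, arXiv:math/0601232.
\bibitem{CDW} A. Clingher, R. Donagi, M. Wijnholt, The Sen limit, arXiv:1212.4505.
\bibitem{HS} K. Hashimoto, T. Sano, Examples of non-K\"ahler Calabi-Yau 3-folds with arbitrarily large $b_2$, arXiv:1902.01027.
\bibitem{HT} S. Hosono, H. Takagi, Double quintic symmetroids, Reye congruences, and their derived equivalence, J. Differential Geom. 104 (2016).
\bibitem{Ino} D. Inoue, Calabi-Yau 3-folds from projective joins of del Pezzo manifolds, preprint (2019).
\bibitem{KRS} M. Kapustka, M. Rampazzo, P. Samal, The last Picard rank 1 double-mirror Calabi-Yau pair?, arXiv:2609.20704.
\bibitem{KN} Y. Kawamata, Y. Namikawa, Logarithmic deformations of normal crossing varieties and smoothing of degenerate Calabi-Yau varieties, Invent. Math. 118 (1994).
\bibitem{KMM} S. Keel, K. Matsuki, J. McKernan, Log abundance theorem for threefolds, Duke Math. J. 75 (1994).
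\bibitem{KSS} J. Knapp, E. Scheidegger, T. Schimannek, On genus one fibered Calabi-Yau threefolds with 5-sections, arXiv:2107.05647.
\bibitem{KM92} J. Koll\'ar, S. Mori, Classification of three-dimensional flips, J. Amer. Math. Soc. 5 (1992).
\bibitem{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
\bibitem{Lee} N.-H. Lee, Calabi-Yau construction by smoothing normal crossing varieties, Internat. J. Math. 21 (2010).
\bibitem{Mor} D. Morrison, On K3 surfaces with large Picard number, Invent. Math. 75 (1984).
\bibitem{Nik} V. Nikulin, Integral symmetric bilinear forms and some of their applications, Math. USSR Izv. 14 (1980).
\bibitem{OR} J. C. Ottem, J. V. Rennemo, A counterexample to the birational Torelli problem for Calabi-Yau threefolds, arXiv:1706.09952.
\bibitem{Sch} C. Schnell, The fundamental group is not a derived invariant, arXiv:1112.3586.
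\end{thebibliography}
\end{document}
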